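\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{\mathit{Ass}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\NOp}{\mathrm{NOp}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\WBimod}{\mathrm{WBimod}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\fib}{\mathit{fib}}
\newcommand{\holim}{\mathrm{holim}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{Free monoids and delooping of mapping spaces}
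\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dwyer--Hess--Turchin delooping theorem, in
its general form of two fibration sequences with no hypothesis in
arities $0$ and $1$. The theorem is reduced to a statement about
discrete free monoids, which is settled by removing the root vertex of a
tree.

The cofinality theorems of Batanin and De Leger are obtained as
consequences.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\part{Monoids, bimodules and homotopy theory}

\section{Introduction}

It has long been understood that a homotopy between two maps of
associative algebras is a kind of map of bimodules. Forms of this idea
appear in the work of Baues and Lemaire, Lazarev, and Francis
\cite{BL,La,Fr}. A non-linear instance is the theorem of Dwyer--Hess
\cite{DH} and Turchin \cite{T}, which identifies the totalization of a
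reduced multiplicative operad with a double loop space. Together with
Sinha's work \cite{S}, it gives an explicit double delooping of the
space of long knots modulo immersions in $\mathbb{R}^m$, $m\ge 4$.

In this paper we give a short proof of this theorem, in the general form
proved by Batanin and De Leger \cite[Theorem 12.1]{BDL}. Let $\Ass$ be
the non-symmetric operad with one element $a_n$ in each arity $n\ge0$.
Let $\NOp$, $\Bimod$ and $\WBimod$ be the categories of non-symmetric
operads, $\Ass$-bimodules and weak $\Ass$-bimodules in simplicial sets.
We write $\Map$ for homotopy mapping spaces and $\fib$ for fibrant
replacement.

\begin{theorem}\label{main}
For any map $\Ass\to\OO$ of simplicial non-symmetric operads there is a
fibration sequence
\[
\Omega\Map_{\NOp}(\Ass,\OO)\to\Map_{\Bimod}(\Ass,\OO)\to\fib(\OO(1)).
\]
For any map $\Ass\to\BB$ of simplicial $\Ass$-bimodules there is a
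fibration sequence
\[
\Omega\Map_{\Bimod}(\Ass,\BB)\to\Map_{\WBimod}(\Ass,\BB)\to\fib(\BB(0)).
\]
Loops are based at the given maps, and the fibres are taken over the
images of $a_1$ and $a_0$ respectively.
\end{theorem}

The earlier proofs go as follows. Dwyer and Hess derive both sequences
from one theorem about monoids, proved by means of moduli spaces of
bimodules. To apply it, they show that coproducts of operads preserve
weak equivalences, and that the enveloping monoid of the Hochschild
resolution of an operad resolves that operad. Turchin, who treats
contractible $\OO(0)$ and $\OO(1)$, builds explicit cell complexes and
maps between them. Batanin and De Leger develop a homotopy theory of
polynomial monads and prove that certain categories of coloured trees
are contractible. Hoang \cite{H} gives a more direct derivation of the
first sequence, whose input is the result on enveloping monoids
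\cite[Proposition 5.4]{DH}, extended to symmetric operads.

Our proof has three steps, and each step treats both sequences at once.
\begin{enumerate}
\item We consider the functor sending a monoid $R$ to the triple
$(R,R,R)$, made of two monoids and a pointed bimodule between them, and
ask that it be homotopically fully faithful. Unlike a statement about
$\Ass$ alone, this can be tested on discrete free monoids.
\item A free monoid has a resolution as a bimodule with one edge for
each generator. Its enveloping monoid is visibly a cylinder.
\item Mapping out of a cylinder gives the fibration sequence.
\end{enumerate}
The only combinatorial argument is the induction in Lemma
\ref{tree}. We need no moduli spaces, classifiers, Hochschild
resolution, left properness or description of coproducts of operads.
Apart from elementary model category theory, we quote only the model
structure on simplicial algebras and the diagonal lemma for bisimplicial
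sets.

Several ideas are borrowed. The two monoidal categories of Section
\ref{monoids} and the enveloping monoid come from Dwyer and Hess, and
Theorem \ref{faithful} is a variant of their Proposition 5.4. Step 3 is
close to Hoang's argument. Reduction to free objects is a standard
device, used for instance by Dwyer and Kan \cite{DK} and, for the linear
analogue of our problem, by Francis \cite{Fr}. The resolution in Step 2
is a non-additive version of the two-term bimodule resolution of a
tensor algebra \cite{CQ}, and its enveloping monoid is analogous to the
cylinder of \cite{BL}. Our contribution is to show that these
ingredients, in this arrangement, are enough for the whole theorem.

The paper is arranged as follows. Part I concerns monoids. Section
\ref{algebras} contains the reduction to free algebras, and Section
\ref{monoids} fixes the setting. Section \ref{free} treats free monoids,
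and Section \ref{mapping} proves the fibration sequence for an arbitrary
map of monoids. In Part II we read off Theorem \ref{main} and the double
delooping (Section \ref{dht}), and then recover the cofinality theorems
of \cite{BDL} (Section \ref{cofinal}).

{\it\underline{Higher dimensions}.} Deloopings for symmetric operads,
in particular for the little cubes operads, are due to Ducoulombier
\cite{D} and Ducoulombier--Turchin \cite{DT}; see \cite{DL} for a recent
approach. We do not address them here.

\section{Simplicial algebras}\label{algebras}

A \emph{theory} is a finitary monad on a category $\Set^\Lambda$ of
graded sets. Any kind of structure defined by finitary operations and
equations is an algebra over a theory. A \emph{simplicial theory} $\TT$
is a simplicial object in theories. A simplicial $\TT$-algebra is a
graded simplicial set $X$ in which each $X_k$ is a $\TT_k$-algebra,
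compatibly with the simplicial operators. Constant simplicial objects
are called \emph{discrete}, and functors are extended to simplicial
objects degreewise.

\begin{defin}
A map $X\to Y$ of simplicial algebras is \emph{free} if there are graded
subsets $C_k\subset Y_k$, stable under degeneracies, such that $Y_k$ is
the coproduct of $X_k$ and the free $\TT_k$-algebra on $C_k$. An algebra
is \emph{free} if the map to it from the initial algebra is free.
\end{defin}

We use two standard results.
\begin{itemize}
\item[(A)] \cite[II.4]{Q}, \cite[\S\S6--7]{R}. The simplicial algebras
over a simplicial theory form a simplicial model category. Its weak
equivalences, fibrations and cotensors are those of the underlying
graded simplicial sets. Free maps are cofibrations, and every map is a
free map followed by a trivial fibration.
\item[(B)] \cite[IV.1.7]{GJ}. A map of bisimplicial sets which is a weak
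equivalence in each row, or in each column, induces a weak equivalence
of diagonals.
\end{itemize}
The simplicial set $\Hom(X,Y)$ has as its $k$-simplices the maps
$X\to Y^{\Delta^k}$. It computes $\Map(X,Y)$ when $X$ is cofibrant and
$Y$ is fibrant. A \emph{resolution} of an object is a weak equivalence
to it from a cofibrant object.

Let $G$ be the comonad sending an algebra to the free algebra on its
underlying graded set. The \emph{standard resolution} $\Res(X)$ of a
simplicial algebra $X$ is the diagonal of $(k,j)\mapsto G^{j+1}X_k$. It
is free, with generators $G^kX_k$ in degree $k$. For each $k$ the
augmented simplicial object $G^{\bullet+1}X_k\to X_k$ has an extra
degeneracy in graded sets, so $\Res(X)\to X$ is a weak equivalence by
(B). If $X_k$ is a free algebra, there is even an extra degeneracy in
algebras.

Now let $\TT$ and $\TT'$ be discrete theories, and let
$U:\Alg_{\TT}\to\Alg_{\TT'}$ be a functor which on underlying graded
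sets is a reindexing, $(UY)_\lambda=Y_{\phi(\lambda)}$. It preserves
limits and filtered colimits, so it has a left adjoint $L$. On
simplicial algebras $U$ preserves weak equivalences, fibrations and
cotensors. Hence $L\dashv U$ is a simplicial Quillen adjunction.

\begin{defin}
A simplicial $\TT$-algebra $Y$ is \emph{$U$-recoverable} if for some
resolution $X\to UY$ the adjoint map $LX\to Y$ is a weak equivalence.
\end{defin}

The same then holds for every resolution. Indeed, all resolutions of
$UY$ map over $UY$ to one which is a trivial fibration, and $L$
preserves weak equivalences between cofibrant objects. If $Y\to Y'$ is a
weak equivalence, a resolution of $UY$ is also one of $UY'$. So $Y$ is
$U$-recoverable if and only if $Y'$ is.

\begin{lemma}[Reduction to free algebras]\label{reduction}
If every discrete free $\TT$-algebra is $U$-recoverable, then so is
every simplicial $\TT$-algebra.
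\end{lemma}

\begin{proof}
Replacing $Y$ by $\Res(Y)$, we may assume that each $Y_k$ is a free
algebra. By hypothesis, $L\Res(UY_k)\to Y_k$ is a weak equivalence for
each $k$. The diagonal of this map of bisimplicial objects is
$L\Res(UY)\to Y$, which is a weak equivalence by (B).
\end{proof}

\section{Monoids and bimodules}\label{monoids}

A \emph{collection} $X$ is a sequence of sets $X(n)$, $n\ge0$. From now
on $(\CC,\otimes,I)$ is either of the following monoidal categories.

\medskip\noindent\emph{Case 1.} The objects are collections, with the
composition product
\[
(X\otimes Y)(n)=\coprod_{p\ge0}\ \coprod_{n_1+\dots+n_p=n}
X(p)\times Y(n_1)\times\dots\times Y(n_p).
\]
The unit $I$ is a single point in arity $\iota=1$.

\medskip\noindent\emph{Case 2.} The objects are right $\Ass$-modules,
with the product
\[
(X\otimes Y)(n)=\coprod_{p+q=n}X(p)\times Y(q).
\]
Here $(x,y)\circ_i a_m$ is $(x\circ_i a_m,y)$ for $i\le p$, and
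$(x,y\circ_{i-p}a_m)$ for $i>p$. The unit $I$ is a single point in arity
$\iota=0$.

\medskip
Let $FC$ be the free object of $\CC$ on a collection $C$. In both cases
$I$ is free on one generator of arity $\iota$, and the formulas give the
following two properties.
\begin{itemize}
\item[(P1)] The functor $-\otimes Y$ preserves coproducts. On simplicial
objects $\otimes$ preserves weak equivalences in both variables, since
it is built from finite products and disjoint unions.
\item[(P2)] The free monoid $R=T(V)$ on $V\in\CC$ consists of planar
rooted trees with vertices labelled by elements of $V$ of the matching
arity (Case 1), or of words in the elements of $V$ (Case 2). The unit
and the multiplication give an isomorphism
\[
I\sqcup (V\otimes R)\xrightarrow{\ \cong\ }R,
\]
whose inverse removes the root vertex, or the first letter.
\end{itemize}
We regard a word as a linear tree with its first letter at the root.

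The free monoid on a collection $C$ is $T(FC)$. For monoids $P$ and $Q$,
the free $(P,Q)$-bimodule on $C$ is $P\otimes FC\otimes Q$. In
particular $P\otimes Q$ is free on one generator $e$ of arity $\iota$.

\begin{defin}
A \emph{triple} $(P,M,Q)$ consists of monoids $P$ and $Q$, a
$(P,Q)$-bimodule $M$ and a point $e\in M(\iota)$. A map of triples
consists of maps of the three components preserving all this structure.
\end{defin}

Monoids and triples are algebras over discrete theories, and the
bimodules over a simplicial monoid are algebras over a simplicial
theory. So (A) applies to all of them. The functor
\[
\delta S=(S,S,S),\qquad e=1,
\]
from monoids to triples is of the kind considered in Section
\ref{algebras}. Its left adjoint $E$ is the \emph{enveloping monoid}. A
map $E(P,M,Q)\to S$ thus consists of monoid maps $P\to S$ and $Q\to S$,
and a map of $(P,Q)$-bimodules $M\to S$ sending $e$ to $1$. For example,
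$E(P,P\otimes Q,Q)$ is the coproduct of monoids $P\amalg Q$.

For a map $w:R\to A$ of simplicial monoids, let $w_!$ be the left
adjoint of restriction from $A$-bimodules to $R$-bimodules. It is a left
Quillen functor, it is computed degreewise, and
$w_!(R\otimes X\otimes R)=A\otimes X\otimes A$. The next lemma is a
special case of the homotopy invariance of categories of algebras
\cite[\S8]{R}; we include its proof.

\begin{lemma}\label{change}
If $w$ is a weak equivalence and $M$ is a free simplicial $R$-bimodule,
then $M\to w_!M$ is a weak equivalence.
\end{lemma}

\begin{proof}
In the square
\[
\xymatrix{
\Res(M)\ar[r]\ar[d] & w_!\Res(M)\ar[d]\\
M\ar[r] & w_!M
}
\]
the left map is a weak equivalence. For fixed $k$, the object
$G^{\bullet+1}M_k\to M_k$ has an extra degeneracy in bimodules, which
survives the application of $w_!$. So the right map is a weak
equivalence by (B). For fixed $j$ we have $G^{j+1}M=R\otimes X\otimes R$
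with $X=F(G^jM)$, and $R\otimes X\otimes R\to A\otimes X\otimes A$ is a
weak equivalence by (P1). So the top map is a weak equivalence by (B),
and therefore so is the bottom map.
\end{proof}

\section{Resolution of a free monoid}\label{free}

Let $C$ be a collection of sets, $V=FC$ and $R=T(V)$. There are two maps
\[
V\cong I\otimes V\to R\otimes R,\qquad V\cong V\otimes I\to R\otimes R,
\]
which we write $v\mapsto e\cdot v$ and $v\mapsto v\cdot e$. In Case 1,
$v\cdot e$ means $v(e,\dots,e)$. They define the top arrow in a pushout
of simplicial $R$-bimodules
\[
\xymatrix{
R\otimes(V\times\partial\Delta^1)\otimes R\ar[r]\ar[d] & R\otimes R\ar[d]\\
R\otimes(V\times\Delta^1)\otimes R\ar[r] & K.
}
\]
Thus $K$ is freely generated by $e$ and a homotopy
$h:V\times\Delta^1\to K$ from $e\cdot v$ to $v\cdot e$. Let $D_k$ be the
set of $k$-simplices of $\Delta^1$ not in $\partial\Delta^1$. Pushouts
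are computed degreewise, so
\begin{equation}\label{Kk}
K_k=R\otimes\bigl(I\sqcup (V\times D_k)\bigr)\otimes R .
\end{equation}
Let $\varepsilon:K\to R$ be the bimodule map with $\varepsilon(e)=1$ and
$\varepsilon h(v,\tau)=v$.

\begin{lemma}\label{tree}
The map $\varepsilon:K\to R$ is a weak equivalence.
\end{lemma}

\begin{proof}
Apply (P2) to the left factor $R$ in \eqref{Kk}, and distribute using
(P1):
\[
K_k\ \cong\ R\ \sqcup\ \bigl((V\otimes R)\times D_k\bigr)\ \sqcup\
(V\otimes K_k).
\]
The three summands are included by $r\mapsto e\cdot r$, by
$(v,r,\tau)\mapsto h(v,\tau)\cdot r$, and by the left action. Split the
first summand as $I\sqcup(V\otimes R)$. The homotopy $h(v,-)\cdot r$
starts at $e\cdot(vr)$, which is the element $(v,r)$ of this copy of
$V\otimes R$. It ends at $v\cdot(e\cdot r)$, in the third summand. Hence
there is an isomorphism of simplicial collections
\[
K\ \cong\ I\ \sqcup\
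\Bigl(\bigl((V\otimes R)\times\Delta^1\bigr)
\cup_{(V\otimes R)\times\{1\}}(V\otimes K)\Bigr)
\]
over $R\cong I\sqcup(V\otimes R)$.

Since $R$ is discrete, it suffices to show that the fibre $K[t]$ of
$\varepsilon$ over each tree $t\in R$ is contractible. By the last
formula $K[1]$ is a point. If $t$ has root vertex $v$ and branches
$t_1,\dots,t_p$, where $p\ge0$ in Case 1 and $p=1$ in Case 2, the
formula gives
\[
K[t]\ \cong\ \Delta^1\vee\bigl(K[t_1]\times\dots\times K[t_p]\bigr),
\]
the interval being attached by one end. Induction on the number of
vertices of $t$ completes the proof.
\end{proof}

\begin{remark}
The space $K[t]$ is a cube complex. Its vertices are the ways of cutting
$t$ into a lower and an upper part, and its edges move the cut across
one vertex of $t$. The proof uses nothing about the arities of the
generators, which is why arities $0$ and $1$ need no special treatment.
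\end{remark}

\begin{theorem}\label{faithful}
Every simplicial monoid $R$ is $\delta$-recoverable: for any resolution
$X\to\delta R$, the adjoint map $EX\to R$ is a weak equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may take $R=T(V)$ as above. By \eqref{Kk},
the simplicial triple $(R,K,R)$ is free: in degree $k$ its generators
are $C$ in each outer component and $C\times D_k$ in the middle one. So
it is a resolution of $\delta R$, by Lemma \ref{tree}.

A map $(R,K,R)\to\delta S$ consists of two monoid maps $f,g:R\to S$ and
a homotopy $V\times\Delta^1\to S$ from $g|_V$ to $f|_V$. As $R$ is free
on $V$, this is just an arbitrary map $V\times\Delta^1\to S$ of
simplicial objects in $\CC$. Therefore
\[
E(R,K,R)=T(V\times\Delta^1),
\]
and the map to $R=T(V)$ is induced by the projection. Its fibre over a
tree with $m$ vertices is the cube $(\Delta^1)^m$, so it is a weak
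equivalence.
\end{proof}

\section{Mapping spaces between monoids}\label{mapping}

We write $\Mon$ for the category of simplicial monoids in $\CC$, and
$A\text{-}A$ for the category of simplicial $A$-bimodules.

\begin{theorem}\label{formal}
Let $f:A\to S$ be any map of simplicial monoids, and regard $S$ as an
$A$-bimodule through $f$. There is a fibration sequence
\[
\Omega\Map_{\Mon}(A,S)\to\Map_{A\text{-}A}(A,S)\to\fib(S(\iota)).
\]
The second map is evaluation at the unit of $A$, and the fibre is taken
over the unit of $S$. Loops are based at $f$, and the first map sends
the constant loop to $f$.
\end{theorem}

\begin{proof}
We may assume that $S$ is a fibrant monoid. It is then also a fibrant
bimodule. Choose a weak equivalence $w:R\to A$ with $R$ a free
simplicial monoid, and put $g=fw$. By (A), the multiplication of $R$
factors in simplicial $R$-bimodules as a free map followed by a weak
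equivalence:
\[
R\otimes R\to M\xrightarrow{\ \sim\ }R .
\]

The triple $(R,R\otimes R,R)$ is free on the generators of the two
copies of $R$. The map $(R,R\otimes R,R)\to(R,M,R)$ is free on the
generators of $R\otimes R\to M$. Hence $(R,M,R)$ is a resolution of
$\delta R$. Put $Z=E(R,M,R)$. Applying $E$, we factor the fold map as
\begin{equation}\label{cylinder}
R\amalg R\to Z\xrightarrow{\ \sim\ }R .
\end{equation}
The first map is a cofibration because $E$ is left Quillen, and the
second is a weak equivalence by Theorem \ref{faithful}. Consequently
\[
\Hom_{\Mon}(R,S)\xrightarrow{\ \sim\ }\Hom_{\Mon}(Z,S)\to
\Hom_{\Mon}(R,S)\times\Hom_{\Mon}(R,S)
\]
factors the diagonal as a weak equivalence followed by a Kan fibration.
The fibre $\Phi$ of this fibration over $(g,g)$ is therefore a model of
$\Omega\Map_{\Mon}(A,S)$, with constant loop $Z\to R\xrightarrow{g}S$.

Now put $N=w_!M$. The map $A\otimes A\to N$ is a cofibration with
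cofibrant source, and $N\to A$ is a weak equivalence by Lemma
\ref{change}. So $N$ is a resolution of the $A$-bimodule $A$, and
\begin{equation}\label{evaluation}
\Hom_{A\text{-}A}(N,S)\to\Hom_{A\text{-}A}(A\otimes A,S)=S(\iota)
\end{equation}
is a Kan fibration modelling the second map in the statement.

A $k$-simplex of $\Phi$ is a map of triples
$(R,M,R)\to\delta(S^{\Delta^k})$ whose outer components are both
constant at $g$. This is the same as a map of $R$-bimodules
$M\to S^{\Delta^k}$ sending $e$ to $1$, and hence the same as a map of
$A$-bimodules $N\to S^{\Delta^k}$ sending $e$ to $1$. So $\Phi$ is
isomorphic to the fibre of \eqref{evaluation} over $1$. The constant
loop corresponds to $N\to A\xrightarrow{f}S$.
\end{proof}

\part{Applications}

\section{The Dwyer--Hess--Turchin theorems}\label{dht}

In both cases the terminal monoid has underlying collection $\Ass$. It
remains to identify the monoids and the bimodules over this one.

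In Case 1 the monoids are the non-symmetric operads, and the bimodules
over $\Ass$ form the category $\Bimod$, by definition.

In Case 2 a monoid is a right $\Ass$-module $\BB$ with an associative
unital product $\BB(p)\times\BB(q)\to\BB(p+q)$ compatible with the right
action. Such a product is the same as a left $\Ass$-action commuting
with the right one. So the monoids form the category $\Bimod$.

A bimodule over the terminal monoid in Case 2 is a right $\Ass$-module
$W$ with maps $\lambda_{p,q}:W(n)\to W(p+n+q)$, $x\mapsto a_p\,x\,a_q$.
They satisfy $\lambda_{0,0}=\mathrm{id}$,
$\lambda_{p,q}\lambda_{p',q'}=\lambda_{p+p',q'+q}$ and
\[
(\lambda_{p,q}x)\circ_i a_m=
\begin{cases}
\lambda_{p+m-1,q}\,x & \text{if } i\le p,\\
\lambda_{p,q}(x\circ_{i-p}a_m) & \text{if } p<i\le p+n,\\
\lambda_{p,q+m-1}\,x & \text{if } p+n<i.
\end{cases}
\]
On setting $a_{p+1+q}\circ_{p+1}x=\lambda_{p,q}x$, these become exactly
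the axioms of a weak $\Ass$-bimodule \cite[\S3.1]{T}. So these bimodules
form the category $\WBimod$. Restriction along a map $\Ass\to\BB$ gives
$\BB$ its usual weak bimodule structure.

These identifications do not change underlying collections, so they
respect the simplicial model structures.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{formal} with $A=\Ass$. Case 1 with $S=\OO$ gives the
first sequence, and Case 2 with $S=\BB$ gives the second.
\end{proof}

\begin{corol}
Let $\Ass\to\OO$ be a map of simplicial non-symmetric operads, with
associated cosimplicial space $\OO^\bullet$. If $\OO(0)$ and $\OO(1)$
are contractible, then
\[
\holim_\Delta\,\OO^\bullet\ \sim\ \Omega^2\Map_{\NOp}(\Ass,\OO).
\]
\end{corol}

\begin{proof}
Weak $\Ass$-bimodules are the same as cosimplicial objects
\cite[Lemma 3.1]{T}, and $\Ass$ is the terminal one. So the left side is
$\Map_{\WBimod}(\Ass,\OO)$. The second sequence, with $\BB=\OO$,
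identifies this space with $\Omega\Map_{\Bimod}(\Ass,\OO)$. The first
sequence identifies $\Map_{\Bimod}(\Ass,\OO)$ with
$\Omega\Map_{\NOp}(\Ass,\OO)$, and does so as a pointed space by the
last assertion of Theorem \ref{formal}.
\end{proof}

\section{Cofinality theorems}\label{cofinal}

Batanin and De Leger call a map $\phi$ of polynomial monads
\emph{homotopically cofinal} if the nerve of its classifier is
contractible. This nerve is $\mathbb{L}\phi_!(1)$, the value of the
derived left adjoint of restriction on the terminal algebra
\cite[Corollary 8.4]{BB}. They obtain Theorem \ref{main} from the
cofinality of four maps \cite[\S\S10--11]{BDL}. We have not used these
results, but they follow from \eqref{cylinder}. Parts (1) and (2) below,
each read in Cases 1 and 2, are their first and second cofinality
theorems.

Part (2) needs one further published result, used nowhere else in this
paper: coproducts of non-symmetric simplicial operads preserve weak
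equivalences \cite[\S4]{DH}. The same then holds for the monoids of
Case 2. Indeed, the functor $X\mapsto\coprod_nX(n)$ from right
$\Ass$-modules to sets is strong monoidal and has a right adjoint, so it
preserves coproducts of monoids. It also detects weak equivalences, and
ordinary monoids are operads concentrated in arity $1$.

\begin{theorem}
The derived left adjoint of each of the following functors sends the
terminal object to one whose components are all contractible:
\begin{enumerate}
\item the functor sending a cospan of monoids $P\to S\leftarrow Q$ to
the triple $(P,S,Q)$, pointed by the unit of $S$;
\item the functor sending a monoid $S$ under $\Ass\amalg\Ass$ to the
$\Ass$-bimodule $S$, pointed by its unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A=\Ass$, and let $R,M,N,Z$ be as in the proof of Theorem
\ref{formal}.

(1) The triple $(R,M,R)$ is a resolution of the terminal triple. The
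left adjoint sends it to the cospan $R\to Z\leftarrow R$, and
$Z\sim R\sim A$.

(2) The pointed bimodule $N$ is a resolution of the terminal one. The
left adjoint sends it to $E(A,N,A)$, which by its universal property is
the pushout of $Z$ along $R\amalg R\to A\amalg A$. Both $Z$ and the
simplicial tensor $R\cdot\Delta^1$ are resolutions of $R$ under
$R\amalg R$, so their pushouts are weakly equivalent. The pushout of
$R\cdot\Delta^1$ is the diagonal of
$k\mapsto A\amalg R^{\amalg k}\amalg A$. By the result just quoted and
(B), it is weakly equivalent to the diagonal of
$k\mapsto A^{\amalg(k+2)}$. This is $A\cdot\Delta^1$, which is
simplicially homotopy equivalent to $A$.
\end{proof}

\end{document}
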